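\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\eop}{\quad$\blacksquare$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Linearization of Banach Poisson structures\\ on preduals of factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{AMS Classification:} 53D17, 46L10, 46T05, 17B56, 17B65

\begin{abstract}
Conn's linearization theorems are proved in infinite dimensions. An
analytic Banach Poisson structure is analytically linearizable at a zero
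whenever its linear part is the separable predual of a factor, of any
type. For the trace zero part of a factor of type $\mathrm{II}_1$,
linearization is also obtained in the $C^\infty$ category. This holds for
the unitary form and, unlike in finite dimensions, for the complex form
regarded as a real Lie algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

Lie-Poisson spaces are the first order approximations of Poisson
manifolds at their zeros. Weinstein [1983] asked when this approximation
is exact in suitable coordinates. The two basic answers are due to Conn
[1984], [1985]. An analytic Poisson structure is linearizable if the Lie
algebra of its linear part is semisimple, and a smooth one is linearizable
if this Lie algebra is also compact. Both proofs use fast convergence
methods; a geometric proof of the second theorem was found by Crainic and
Fernandes [2011]. Smooth linearization fails for semisimple Lie algebras
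of real rank at least two (Weinstein [1987]), while it holds for
$\mathfrak{sl}(2,\C)$ (M\u{a}rcu\c{t} and Zeiser [2022]). See Fernandes and
Monnier [2004] and Dufour and Zung [2005] for surveys, including the case
of a one dimensional center.

Odzijewicz and Ratiu [2003] introduced Banach Poisson manifolds and showed
that the predual of a $W^\ast$-algebra is a Banach Lie-Poisson space.
Odzijewicz and Ratiu [2004] described extensions of Banach Lie-Poisson
spaces by cocycles, and proved that an extension is a direct sum if its
dual is an exact sequence of $W^\ast$-algebras. Linearization is also a
question about extensions. The germs of functions vanishing at a zero of a
Poisson structure form a Lie algebra, which is an extension of the Lie
algebra of the linear part by the germs vanishing to second order.
Linearizing coordinates split this extension. To our knowledge, no
analogue of Conn's theorems was known for an infinite dimensional
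$W^\ast$-algebra, even for the algebra of all bounded operators.

The goal of this paper is to prove such analogues. We show that analytic
linearization holds for \emph{every} factor with separable predual, with a
bound on the radius of convergence that does not depend on the factor
(Theorem \ref{analytic}). Thus the Lie-Poisson bracket of quantum
mechanics admits no analytic higher order corrections other than changes
of coordinates. For factors of type $\mathrm{II}_1$ we also prove smooth
linearization (Theorem \ref{smooth}). The latter applies to the real Lie
algebra $\mathfrak{sl}(M)$, although it is false for $\mathfrak{sl}(n,\C)$
for every $n\geq3$. No amenability is assumed. The smooth problem for
infinite factors is not treated here.

The paper is organized as follows. In \S\ref{sec:background} we fix the
definitions and state the results on $W^\ast$-algebras that are used. Some
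of them come from preprints of 2026, and we say where these are needed. In
\S\ref{sec:splitting} we prove a Whitehead lemma, with polynomial bounds,
for the action of a factor on the polynomials on its predual. The main
point is that a cocycle normalized along a suitable injective subfactor is
a linear cocycle times a power of a Casimir function. Analytic
linearization is deduced in \S\ref{sec:analytic}, where two examples are
given. The smooth theorem is proved in \S\ref{sec:smooth}. Its proof uses
no smoothing operators and no groupoids. The Poisson tensor is weakly
compact, and this reduces the differential equations of the problem to
equations that can be solved point by point.

\section{Banach Poisson structures and $W^\ast$-algebras}
\label{sec:background}

Let $\bb$ be a real or complex Banach space and $\g:=\bb^\ast$. A bounded
multilinear map is called {\bfi normal} if it is weak$^\ast$ continuous in
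each of its variables from $\g$ separately. A {\bfi Poisson structure} on
an open subset of $\bb$ is a smooth map $b\mapsto\sharp_b$ into the
bounded operators $\g\to\bb$ such that
$\varpi_b(x,y):=\langle y,\sharp_bx\rangle$ is skew symmetric and
$\{f,g\}:=\varpi(Df,Dg)$ satisfies the Jacobi identity. Note that
$\varpi_b$ is normal. The structure is {\bfi analytic} if $\sharp$ is
locally the sum of a norm convergent power series.

If $\sharp_0=0$, then $[x,y]:=D\{x,y\}(0)$ is a Lie bracket on $\g$ that
makes $\bb$ a Banach Lie-Poisson space, the {\bfi linear part} of
$\varpi$. We call $\varpi$ {\bfi linearizable} if there is a local
diffeomorphism $\Phi$ of $\bb$ with $\Phi(0)=0$, $D\Phi(0)=\id$, and
\begin{equation}\label{lin}
\{x\circ\Phi,y\circ\Phi\}=[x,y]\circ\Phi\qquad\text{for all }x,y\in\g.
\end{equation}

The predual $M_\ast$ of a $W^\ast$-algebra $M$ is a Banach Lie-Poisson
space for the commutator bracket. So is its real form
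$\mathfrak u(M)_\ast$, where $\mathfrak u(M):=\{x\in M\mid x^\ast=-x\}$. We
regard $M_\ast$ as an $M$-bimodule by
$\langle y,xb\rangle=\langle yx,b\rangle$ and
$\langle y,bx\rangle=\langle xy,b\rangle$. We shall use three known
theorems.

\begin{theorem}\label{subfactor}
Every factor $M$ with separable predual contains an injective subfactor
$R$ such that $R'\cap M=\C1$ and there is a faithful normal conditional
expectation $E:M\to R$.
\end{theorem}

If $M$ is injective we take $R=M$. For factors not of type
$\mathrm{III}_1$ the theorem is due to Popa [1981], [1985]. In type
$\mathrm{III}_1$ it follows from Popa [1981], Haagerup [1987], and the
solution of the bicentralizer problem (Houdayer and Marrakchi [2026]). All
cases are also contained in the main theorem of OpenAI [2026b]. If $R$ is
infinite dimensional, it is generated by an increasing sequence of unital
$\ast$-subalgebras $A_n\cong M_{2^n}(\C)$ (Connes [1976], Elliott and Woods
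[1976]). Otherwise we put $A_n:=R$. In both cases $A:=\bigcup_nA_n$.

\begin{theorem}\label{hochschild}
There is a constant $C_0$ such that the following hold for every
$W^\ast$-algebra $M$, with $\partial$ the Hochschild differential.
\begin{enumerate}
\item[{\rm(i)}] Every derivation $M\to M$ is inner.
\item[{\rm(ii)}] Every bounded bilinear $\varphi:M\times M\to M$ with
$\partial\varphi=0$ is of the form
$\varphi(x,y)=\partial\eta(x,y)=x\eta(y)-\eta(xy)+\eta(x)y$ with
$\|\eta\|\leq C_0\|\varphi\|$.
\item[{\rm(iii)}] Every bounded skew symmetric form $\beta$ on $M$ with
$\beta(xy,w)+\beta(yw,x)+\beta(wx,y)=0$ is of the form
$\beta(x,y)=\psi([x,y])$ with $\psi\in M^\ast$, $\|\psi\|\leq C_0\|\beta\|$.
\end{enumerate}
\end{theorem}

Part (i) is the Kadison-Sakai theorem (Sakai [1971]). Part (ii) is
classical if $M$ has no summand of type $\mathrm{II}_1$ (see Christensen,
Effros, and Sinclair [1987]). In general it is part of the solution of the
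Kadison-Ringrose conjecture in OpenAI [2026a]. Part (iii) says that the
derivation $x\mapsto\beta(x,\cdot)\in M^\ast$ is inner (Haagerup [1983]).
The constant comes from the open mapping theorem, applied to direct
products to make it independent of $M$.

The third result is the Liouville theorem of OpenAI [2026a]. It is used
only in \S\ref{sec:smooth}.

\begin{theorem}\label{liouville}
Let $M$ be a $\mathrm{II}_1$ factor with separable predual and trace
$\tau$, and put $\|x\|_2:=\tau(x^\ast x)^{1/2}$. There is a symmetric,
countably supported probability measure $\mu$ on the unitary group of $M$
with the following property. If $T:M\to M$ is bounded, linear,
$\|\cdot\|_2$-continuous on bounded sets, and
$T(x)=\int T(xu)u^\ast\,d\mu(u)$ for all $x$, then $T(x)=T(1)x$ for all $x$.
\end{theorem}

For the analytic theorem, the results of 2026 are needed only for
noninjective factors of types $\mathrm{II}_1$ and $\mathrm{III}_1$.

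\section{Splitting of extensions}\label{sec:splitting}

In this section $M$ is a factor with separable predual, and $R$, $E$,
$A_n$, $A$ are as above. Let $V_k$ be the Banach space of bounded
symmetric $k$-linear forms on $M_\ast$ with the multilinear norm. We
identify its elements with homogeneous polynomials, so $V_1=M$. The
Lie-Poisson bracket gives an action of $M$ on $V_k$,
\[
(x\cdot f)(b_1,\dots,b_k)=\sum_if(b_1,\dots,b_ix-xb_i,\dots,b_k),
\]
which is the derivative of an isometric action of the unitary group. The
function $z(b):=\langle1,b\rangle$ is invariant. A {\bfi $p$-cochain} is a
bounded alternating $p$-linear map $M^p\to V_k$, also viewed as a scalar
form on $M^p\times M_\ast^k$. The Chevalley-Eilenberg differential in
degrees one and two is
\begin{align*}
d\eta(x,y)&=x\cdot\eta(y)-y\cdot\eta(x)-\eta([x,y]),\\
d\omega(x,y,w)&=\sum_{\rm cyc}\big(x\cdot\omega(y,w)-\omega([x,y],w)\big).
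\end{align*}
In particular $\|d\eta\|\leq(4k+2)\|\eta\|$. On $1$-cochains we use the
action $(y\cdot T)(x):=y\cdot T(x)-T([y,x])$.

A $2$-cocycle defines an extension of $M$ by the Abelian Lie algebra
$V_k$, as in Odzijewicz and Ratiu [2004], \S4. The next theorem says that
these extensions are semidirect products if the cocycle is normal.

\begin{theorem}\label{whitehead}
There is an absolute constant $C\geq1$ such that, for every $k\geq1$,
every normal $2$-cocycle $\omega$ of $M$ with values in $V_k$ equals
$d\eta$ for a normal $1$-cochain $\eta$ with $\|\eta\|\leq Ck^2\|\omega\|$.
\end{theorem}

The proof rests on five lemmas. The first one is the computation behind
the usual Casimir argument.

\begin{lemma}\label{homotopy}
Let $\g$ be a Lie algebra and $(x,v)\mapsto x\cdot v$ a bilinear map
$\g\times V\to V$, not necessarily a representation. Define $d$ by the
Chevalley-Eilenberg formula. Let $H$ be a linear map from $1$-cochains to
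$V$ with $H(y\cdot T)=y\cdot H(T)$. Put
\[
(h\omega)(y_2,\dots,y_p):=H\big(\omega(\cdot,y_2,\dots,y_p)\big),
\qquad \Delta v:=H(x\mapsto x\cdot v).
\]
Then $dh\omega+hd\omega=\Delta\circ\omega$.
\end{lemma}

\pf Put $T_i:=\omega(\cdot,y_1,\dots,\widehat{y_i},\dots,y_p)$. Then
\begin{align*}
d\omega(x,y_1,\dots,y_p)={}&x\cdot\omega(y_1,\dots,y_p)
-\sum_i(-1)^{i-1}(y_i\cdot T_i)(x)\\
&-\sum_{i<j}(-1)^{i+j}\omega(x,[y_i,y_j],\dots,\widehat{y_i},\dots,
\widehat{y_j},\dots).
\end{align*}
Apply $H$ in the variable $x$. \eop

\begin{lemma}\label{matrix}
Let $U(n)$ act isometrically and norm continuously on a complex Banach
space $V$, and give $\mathfrak{gl}(n,\C)$ the operator norm. Every
$V$-valued $1$-cocycle $\gamma$ of $\mathfrak{gl}(n,\C)$ agrees on
$\mathfrak{sl}(n,\C)$ with $x\mapsto x\cdot v$ for some $v$ with
$\|v\|\leq\pi\|\gamma\|$. Every $2$-cocycle $\omega$ equals $d\eta$ with
$\|\eta\|\leq2\pi\|\omega\|$.
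\end{lemma}

\pf Let $\lambda$ be the image of the Haar measure under the principal
logarithm. It is a conjugation invariant probability measure on
$\{x\in\mathfrak u(n)\mid\|x\|\leq\pi\}$. Hence
\[
H(T):=\int\!\!\int_0^1e^{tx}\cdot T(x)\,dt\,d\lambda(x)
\]
is equivariant and $\|H\|\leq\pi$. Here $\Delta=P-1$, where $P$ is the
averaging projection onto the invariant vectors. By Lemma \ref{homotopy},
every cocycle satisfies $\omega=P\omega-dh\omega$.

A $1$-cocycle with invariant values vanishes on commutators, which proves
the first claim. In degree two, $H^2(\mathfrak{gl}(n,\C),\C)=0$ gives
$P\omega(x,y)=-\eta'([x,y])$ for a linear map $\eta'$ with invariant values
and $\eta'(1)=0$. The identity
\[
\tfrac1n\tr(y)1-y=\int\!\!\int_0^1[x,e^{tx}ye^{-tx}]\,dt\,d\lambda(x)
\]
shows that $\|\eta'\|\leq\pi\|\omega\|$. Take $\eta:=\eta'-h\omega$. \eop

To pass to the limit we use normal parts, following Johnson, Kadison, and
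Ringrose [1972]. Let $N_0$ be a weak$^\ast$ dense unital $\ast$-subalgebra
of a $W^\ast$-subalgebra $N\subset M$. Then $N$ is a central summand of the
bidual of $N_0$. Choose a net $(e_\alpha)$ in the unit ball of $N_0$
converging weak$^\ast$ to the corresponding central projection. The
{\bfi normal part} of a bounded functional $\psi$ on $N_0$ is
\begin{equation}\label{normalpart}
\psi^\nu(x):=\lim_\alpha\psi(e_\alpha x).
\end{equation}
The map $\psi\mapsto\psi^\nu$ is a contractive $N_0$-bimodule projection
onto $N_\ast$. For a cochain on $N_0$ we apply it to each variable from
$N_0$ in turn. Since $x\mapsto x\cdot f$ is normal, inspection of the three
terms of $d\eta$ gives
\begin{equation}\label{dnu}
(d\eta)^\nu=d(\eta^\nu)\qquad\text{for every $1$-cochain }\eta.
\end{equation}
So if a normal $2$-cochain equals $d\eta$ on $N_0$, it equals
$d(\eta^\nu)$ on $N$.

\begin{lemma}\label{normalize}
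For every normal $2$-cocycle $\omega$ there is a normal $\eta$ with
$\|\eta\|\leq C_1k\|\omega\|$, where $C_1$ is absolute, such that
$\omega-d\eta$ vanishes on $R\times R$ and on $[A,A]\times M$.
\end{lemma}

\pf Apply Lemma \ref{matrix} to the restriction of $\omega$ to each $A_n$.
Take a cluster point $\eta_1$ of the primitives for pointwise convergence
on $A\times M_\ast^k$. By \eqref{dnu}, the normal cocycle
$\omega':=\omega-d(\eta_1^\nu\circ E)$ vanishes on $R\times R$.

The cocycle identity now says that $x\mapsto\omega'(x,\cdot)$ is a
$1$-cocycle of $R$ with values in the Banach space of $1$-cochains of $M$.
Lemma \ref{matrix} and a second cluster point give a $1$-cochain $\eta_2$
with $\|\eta_2\|\leq\pi\|\omega'\|$ and
\[
\omega'(x,w)=x\cdot\eta_2(w)-\eta_2([x,w])\qquad(x\in[A,A],\ w\in M).
\]
This identity remains true for $\eta_2^\nu$. It also holds for
$\eta_2^\nu\circ(\id-E)$, because $E$ commutes with $\ad_x$ and
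$\omega'(x,Ew)=0$. The latter cochain vanishes on $R$, so
$\eta:=\eta_1^\nu\circ E+\eta_2^\nu\circ(\id-E)$ is as required. \eop

If $R=M$, this proves Theorem \ref{whitehead}. From now on let $R\neq M$.
Since $R'\cap M=\C1$, the factor $R$ is not of type I. The next lemma is
modeled on the theorems of Johnson and Parrott [1972] and Popa [1987] on
derivations into the compact operators.

\begin{lemma}\label{jp}
{\rm(i)} A bounded left $R$-module map $S:M_\ast\to M$ is zero.

{\rm(ii)} Let $(x,b)\mapsto\delta(x)b$ be a bounded bilinear map
$M\times M_\ast\to M$, normal in $x$ and zero for $x\in R$, such that
\begin{equation}\label{der}
\delta(xw)b=x\,\delta(w)b+\delta(x)(wb).
\end{equation}
Then $\delta=0$.
\end{lemma}

\pf The factor $R$ has a faithful normal state whose centralizer contains
a unital diffuse Abelian $W^\ast$-subalgebra $\mathcal D$. This is clear
in type II; for type III see Haagerup and St{\o}rmer [1990], Theorem 11.1.
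Let $\phi$ be the composition of this state with $E$, and let
$E_{\mathcal D}$ be the $\phi$-preserving expectation of $M$ onto
$\mathcal D$. We first note:
\begin{itemize}
\item[$(\ast)$] If $m\in M$ and $\|p_jm\|\to0$ for every sequence of
projections $p_j\downarrow0$ in $\mathcal D$, then $m=0$.
\end{itemize}
Indeed, otherwise $E_{\mathcal D}(mm^\ast)\geq\varepsilon p$ for some
$\varepsilon>0$ and some nonzero projection $p\in\mathcal D$. Then
$\|p_jm\|^2\geq\varepsilon$ for all nonzero $p_j\leq p$, and such $p_j$ can
decrease to zero.

(i) We have $\|p_jS(b)\|\leq\|S\|\,\|p_jb\|\to0$, so $(\ast)$ applies. This
uses only that $S$ is a $\mathcal D$-module map.

(ii) Assume $\|\delta\|\leq1$ and put $N:=\mathcal D'\cap M$. For $x\in N$,
\eqref{der} shows that $\delta(x)$ is a $\mathcal D$-module map, hence
zero. It follows that
\[
\delta(axa')b=a\,\delta(x)(a'b)\qquad(a,a'\in N,\ x\in M).
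\]
Fix $b=\phi w$ with $w\in M$, $\|w\|\leq1$. Such elements span a dense
subspace of $M_\ast$. We have $\|pb\|\leq\phi(p)^{1/2}$ for every projection
$p\in M$, and $\|pb\|\leq\phi(p)$ if $p\in\mathcal D$.

For a finite partition $\mathcal P=(f_i)$ of $1$ into projections of
$\mathcal D$, put $E_{\mathcal P}(y):=\sum_if_iyf_i$. These are
$\phi$-preserving expectations whose ranges decrease to $N$ as
$\mathcal P$ is refined. So $E_{\mathcal P}(y)$ converges strongly to
$E_N(y)$, where $E_N$ is the $\phi$-preserving expectation onto $N$.

Suppose first that $\|E_N(x^\ast x)\|<\varepsilon^2$. Let $q$ be the
spectral projection of $E_{\mathcal P}(x^\ast x)$ for $[0,\varepsilon^2]$.
It commutes with each $f_i$, and $\|xqf_i\|\leq\varepsilon$. Therefore
\[
\|\delta(xq)b\|=\Big\|\sum_i\delta(xqf_i)(f_ib)\Big\|
\leq\varepsilon\sum_i\phi(f_i)=\varepsilon.
\]
As $\mathcal P$ is refined, $q\to1$ strongly. By normality,
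$\|\delta(x)b\|\leq\varepsilon$.

Now let $\|x\|\leq1$ be arbitrary. Let $p\in N$ be the spectral projection
of $E_N(x^\ast x)$ for $(\varepsilon^2/4,\infty)$, so that
$\phi(p)\leq4\phi(x^\ast x)/\varepsilon^2$. The previous estimate applies
to $x(1-p)$, and we get
\[
\|\delta(x)b\|\leq\|\delta(x(1-p))b\|+\|\delta(x)(pb)\|
\leq\varepsilon+2\phi(x^\ast x)^{1/2}/\varepsilon.
\]
Hence $\|p_j\,\delta(x)b\|=\|\delta(p_jx)b\|\to0$ if $p_j\downarrow0$ in
$\mathcal D$, and $(\ast)$ finishes the proof. \eop

We now decompose invariant forms by classical invariant theory, as in the
work of Loday and Quillen [1984] and Tsygan [1983]. Let
$F(y_1,\dots,y_m)$ be a bounded multilinear form, each variable ranging
over $M$ or $M_\ast$. We say that $F$ is {\bfi of type} $\sigma\in S_m$ if,
for all $i$ and all $a\in A$, replacing $y_i$ by $y_ia$ has the same effect
as replacing $y_{\sigma(i)}$ by $ay_{\sigma(i)}$. For instance,
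$\langle xy,b\rangle$ is of type $(x\,y\,b)$. We call $F$ {\bfi invariant}
if it is unchanged when all variables are conjugated by the same unitary
element of $A$.

\begin{lemma}\label{types}
An invariant form is uniquely a sum $F=\sum_\sigma F_\sigma$ with
$F_\sigma$ of type $\sigma$, and $\|F_\sigma\|\leq C(m)\|F\|$. If $F$ is
normal, or vanishes when a given variable lies in $R$, the same holds for
each $F_\sigma$. Moreover:
\begin{enumerate}
\item[{\rm(a)}] If $\sigma$ maps a variable from $M_\ast$ to a different
variable from $M_\ast$, then $F_\sigma=0$.
\item[{\rm(b)}] If $\sigma$ fixes a variable $b\in M_\ast$, then $F_\sigma$
depends on $b$ only through $z(b)$.
\item[{\rm(c)}] If $\sigma$ fixes a variable $x\in M$, and $F$ is normal
and vanishes for $x\in R$, then $F_\sigma=0$.
\end{enumerate}
\end{lemma}

\pf Take $n$ with $2^n\geq m$. Each of the bimodules $M$, $M_\ast$ is the
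tensor product of $A_n$ with its subspace of elements commuting with
$A_n$. Fix such elements $y_i^0$. By Schur-Weyl duality,
\[
F(a_1y_1^0,\dots,a_my_m^0)=\sum_\sigma c_\sigma(y_1^0,\dots,y_m^0)
\tr_\sigma(a_1,\dots,a_m)\qquad(a_i\in A_n),
\]
where $\tr_\sigma$ is the product of the traces
$\tr(a_ia_{\sigma(i)}\cdots)$ over the cycles of $\sigma$. Up to a scalar,
$\tr_\sigma$ is the only form of type $\sigma$ on $A_n$. In terms of matrix
units,
$c_\sigma=F(e_{1\sigma(1)}y_1^0,\dots,e_{m\sigma(m)}y_m^0)$. This gives
existence and uniqueness with $A_n$ in place of $A$. By uniqueness,
$F_\sigma$ does not depend on $n$, so it is of type $\sigma$ for $A$.
Taking $n$ minimal, we see that $F_\sigma$ is a sum of at most $C(m)$ terms
$F(a_1y_1a_1',\dots,a_my_ma_m')$ with matrix units $a_i,a_i'$. This proves
the bound and the two inheritance statements.

For (a)--(c), freeze all the other variables. In (a) we obtain a bounded
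left $A$-module map $M_\ast\to M$. It is an $R$-module map by the Kaplansky
density theorem, so Lemma \ref{jp}(i) applies. In (b) we obtain an element
of $A'\cap M=\C1$. In (c) we obtain a normal functional that vanishes at
$1$ and is invariant under conjugation by the unitaries of $R$. Its real
and imaginary parts have the same properties, so assume it is Hermitian.
The supports of its positive and negative parts are orthogonal and lie in
$R'\cap M=\C1$. So it is positive or negative, and hence zero. \eop

\noindent\textbf{Proof of Theorem \ref{whitehead}.} By Lemma
\ref{normalize} and $\|d\eta\|\leq6k\|\eta\|$, it suffices to treat a
normal cocycle $\omega$ vanishing on $R\times R$ and $[A,A]\times M$, and
to find a normal primitive of norm at most an absolute constant times
$\|\omega\|$. Cartan's formula $L_x=d\iota_x+\iota_xd$ shows that $[A,A]$
annihilates $\omega$. Scalars act trivially, so $\omega$ is invariant.

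\medskip\noindent\emph{Step 1: $\omega$ vanishes on $R\times M$.} The
cochain $\gamma:=\omega(1,\cdot)$ is an invariant normal $1$-cocycle
vanishing on $R$. By Lemma \ref{types}, $\gamma(x)=z^{k-1}\delta(x)$ for an
$A$-bimodule map $\delta:M\to M$. The equation $d\gamma=0$ reads
$\partial\delta(x,y)=\partial\delta(y,x)$. Paired with $b$, the two sides
have the different types $(x\,y\,b)$ and $(y\,x\,b)$, so both vanish. Thus
$\delta$ is a derivation vanishing on $R$. It is implemented by an element
of $R'\cap M$, so $\delta=0$. Therefore $\omega$ vanishes on $A\times M$,
and by normality on $R\times M$.

\medskip\noindent\emph{Step 2: reduction to $k=1$.} Apply Lemma
\ref{types} to $\omega(x,y;b_1,\dots,b_k)$. Omitting the fixed variables
from $M_\ast$, the only types that can occur are
\[
(x\,y),\qquad(x\,y\,b),\qquad(y\,x\,b),\qquad(x\,b)(y\,b'),\qquad
(x\,b\,y\,b'),
\]
where $b,b'$ are two distinct variables among $b_1,\dots,b_k$. We claim
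that $\omega_\sigma=0$ if $\sigma$ is of one of the last two kinds.

Put $s:=\sigma^{-1}(x)$ and $s':=\sigma(x)$; both are variables from
$M_\ast$. Let $\sigma'$ be obtained from $\sigma$ by inserting a new
variable $w\in M$ right after $x$ in its cycle. Expand all commutators in
$d\omega(x,w,y)$. Every term is, up to sign, a component $\omega_\rho$ with
one argument equal to a product $tt'$ of two variables. The type of this
term is obtained from $\rho$ by replacing that argument by the consecutive
pair $t,t'$. So the terms of type $\sigma'$ correspond to the five products
\[
sx,\qquad xw,\qquad ws',\qquad\sigma^{-1}(y)\,y,\qquad y\,\sigma(y).
\]
The last two come from $y\cdot\omega_\rho(x,w)$, where $\rho$ is $\sigma'$
with $y$ deleted. They vanish by (a) if $\sigma^{-1}(y)\neq\sigma(y)$, and
they cancel by (b) otherwise. Since $d\omega=0$, uniqueness in Lemma
\ref{types} gives
\[
\omega_\sigma(xw,y;\dots)=\omega_\sigma(w,y;\dots,sx,\dots)
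+\omega_\sigma(x,y;\dots,ws',\dots).
\]
Freeze all variables of $\omega_\sigma$ except $x,s,s'$. If $s=s'$, write
$\omega_\sigma=\langle\delta(x),s\rangle$. Then $\delta$ is a derivation of
$M$ vanishing on $R$, hence zero as in Step 1. If $s\neq s'$, write
$\omega_\sigma=\langle\delta(x)s',s\rangle$. Then $\delta$ satisfies
\eqref{der} and is zero by Lemma \ref{jp}(ii). This proves the claim.

It follows that $\omega=z^{k-1}\omega_1$, where $\omega_1$ is an invariant
normal $2$-cocycle with values in $V_1=M$ that vanishes on $R\times M$.
Evaluating on normal states, where $z=1$, gives
$\|\omega_1\|\leq2\|\omega\|$. Multiplication by $z^{k-1}$ is contractive
and commutes with $d$, so it remains to find a primitive of $\omega_1$.

\medskip\noindent\emph{Step 3: the case $k=1$.} The decomposition into
types reads
\[
\omega_1(x,y)=\beta(x,y)1+\varphi(x,y)-\varphi(y,x),
\]
where $\beta$ is skew symmetric of type $(x\,y)$, the form
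$\langle\varphi(x,y),b\rangle$ is of type $(x\,y\,b)$, and both have norm
at most $C(3)\|\omega_1\|$. Then $d\omega_1$ is the sum of $(d\beta)1$ and
the antisymmetrization of $\partial\varphi$. Its component of type
$(x\,y\,w\,b)$ is $\langle\partial\varphi(x,y,w),b\rangle$. Its component
of type $(x\,y\,w)(b)$ is $-z(b)\sum_{\rm cyc}\beta(xy,w)$. Both vanish, so
Theorem \ref{hochschild} gives $\varphi=\partial\eta$ and
$\beta(x,y)=\psi([x,y])$ with absolute bounds. Thus
$\omega_1=d(\eta-\psi(\cdot)1)$, and by \eqref{dnu} the normal part of
this primitive is again a primitive. \eop

\section{Analytic linearization}\label{sec:analytic}

For a power series $F=\sum_kF_k$ on $M_\ast$ with values in a Banach space,
put $\|F\|_r:=\sum_k\|F_k\|r^k$, where $\|F_k\|$ is the norm of the
symmetric multilinear map. These norms are submultiplicative. They satisfy
$\|DF\|_r=\sum_kk\|F_k\|r^{k-1}$, and $\|F\circ\Psi\|_r\leq\|F\|_s$ whenever
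$\|\Psi\|_r\leq s$. Write $\varpi_1$ for the Lie-Poisson tensor of
$M_\ast$, so that $\|\varpi_1\|_r\leq2r$.

\begin{theorem}\label{analytic}
Let $M$ be any factor with separable predual. Every complex analytic
Poisson structure $\varpi$ with linear part $M_\ast$, and every real
analytic Poisson structure with linear part $\mathfrak u(M)_\ast$, is
linearizable by an analytic diffeomorphism $\Phi$. In the complex case, if
$\|\varpi-\varpi_1\|_r\leq r$, then $\|\Phi\|_{c_\ast r}\leq2c_\ast r$,
where $c_\ast>0$ is an absolute constant.
\end{theorem}

\pf We double the order of the nonlinear part at each step, as in Conn
[1984]. Consider first the complex case. The homogeneous terms of a
Poisson tensor are normal $2$-cochains. Normal $1$-cochains with values in
$V_k$ are the same as homogeneous polynomial maps $M_\ast\to M_\ast$.

\medskip\noindent\emph{The inductive step.} Let $N:=2^n$. Suppose that
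$\varpi=\varpi_1+\omega$ is Poisson, that $\omega=\sum_{k>N}\omega_k$, and
that $\|\omega\|_{r_n}\leq9r_n$. For $n=0$ this holds with $r_0:=r$, and a
radius $r$ as in the statement always exists. The Jacobi identity reads
\[
d\omega(x,y,w)=-\sum_{\rm cyc}\omega\big(x,D(\omega(y,w))\big),
\]
and the right side contains only terms of degree $>2N$. So $\omega_k$ is a
cocycle for $N<k\leq2N$. Let $\eta_k$ be the primitive given by Theorem
\ref{whitehead}, and put $X_n:=\sum_{N<k\leq2N}\eta_k$ and
$\Phi_n:=\id-X_n$. Modulo terms of degree $>2N$,
\[
\{x\circ\Phi_n,y\circ\Phi_n\}=[x,y]\circ\Phi_n+(\omega-dX_n)(x,y)
=[x,y]\circ\Phi_n.
\]
Hence the push forward $\varpi'$ of $\varpi$ by $\Phi_n$ differs from
$\varpi_1$ only in degrees $>2N$.

Put $\varepsilon_n:=2^{-n-2}$ and define $\theta_n\in(0,1)$ by
$72CN^3\theta_n^N=\varepsilon_n$. Let $s:=\theta_nr_n$ and
$r_{n+1}:=(1-\varepsilon_n)s$. Then $\|\omega\|_s\leq9\theta_n^Ns\leq s$, and
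\[
\|DX_n\|_s\leq C(2N)^3\|\omega\|_s/s\leq\varepsilon_n,\qquad
\|X_n\|_t\leq\varepsilon_nt\quad(t\leq s).
\]
The inverse series $\Psi$ of $\Phi_n$ is obtained by iterating
$\Psi\mapsto\id+X_n\circ\Psi$, starting from $\id$. This map preserves the
inequality $\|\Psi\|_{r_{n+1}}\leq s$. Since
$\varpi'(x,y)=\varpi(x\circ D\Phi_n,y\circ D\Phi_n)\circ\Psi$, we obtain
\[
\|\varpi'\|_{r_{n+1}}\leq(1+\varepsilon_n)^2\|\varpi\|_s
\leq3(1+\varepsilon_n)^2s\leq7r_{n+1}.
\]
Therefore $\|\varpi'-\varpi_1\|_{r_{n+1}}\leq9r_{n+1}$, and the induction
continues.

\medskip\noindent\emph{Convergence.} We have
$\sum_n\log(1/\theta_n)=\sum_n2^{-n}\log(288C\cdot16^n)<\infty$. So $r_n$
decreases to $2c_\ast r$, with $c_\ast>0$ absolute. Put $t:=c_\ast r$ and
$\Phi^{(n)}:=\Phi_{n-1}\circ\dots\circ\Phi_0$. By induction,
\[
\|\Phi^{(n)}\|_t\leq t\prod_{j<n}(1+\varepsilon_j)<2t,\qquad
\|\Phi^{(n+1)}-\Phi^{(n)}\|_t\leq2\varepsilon_nt.
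\]
The limit $\Phi$ is analytic, $\Phi(0)=0$, and $D\Phi(0)=\id$. Identity
\eqref{lin} holds in every degree, hence near $0$.

\medskip\noindent\emph{The real case.} Extend the Taylor coefficients
complex multilinearly. This gives a convergent Poisson tensor on $M_\ast$
that is invariant under the conjugation induced by $x\mapsto-x^\ast$. This
conjugation is isometric and commutes with $d$. Replace each $\eta_k$ by
its average with its conjugate. Then all $\Phi_n$, and $\Phi$, preserve the
real form. \eop

\noindent\textbf{Example 1: Trace class operators.} Let $M$ be the algebra
of all bounded operators on a separable Hilbert space $\mathcal H$.
Consider any analytic Poisson bracket on $L^1(\mathcal H)$ of the form
\[
\{f,g\}(\rho)=\tr\big(\rho[Df(\rho),Dg(\rho)]\big)+O(\|\rho\|_1^2).
\]
By Theorem \ref{analytic}, a single analytic change of coordinates $\Phi$
near $0$ turns all its Hamiltonian systems into von Neumann equations
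$\dot\rho=[Dh(\rho),\rho]$. In particular, the bracket has the Casimir
functions $\tr(\Phi(\rho)^k)$, $k\geq1$. For the real form, and for any
factor with separable predual, the theorem and the results of
Belti\c{t}\u{a} and Ratiu [2005] show that a neighborhood of $0$ is a union
of symplectic leaves.

\medskip

\noindent\textbf{Example 2: The sum of two finite factors.} Theorem
\ref{analytic} does not extend to all $W^\ast$-algebras. Let
$M=M_1\oplus M_2$ with $M_1$, $M_2$ finite factors. Then
$\mathfrak u(M)_\ast$ is the product of the preduals of the two trace zero
parts and of $\mathbb R^2$ with the zero bracket. Replace the last bracket
by $\{z_1,z_2\}=z_1^2+z_2^2$. The linear part does not change. The new
structure vanishes only at the origin, while the linear one vanishes on a
plane. So it is not linearizable.

\section{Smooth linearization}\label{sec:smooth}

In this section $M$ is a $\mathrm{II}_1$ factor with separable predual and
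trace $\tau$. The real Lie algebra $\g$ is either
$\mathfrak{sl}(M):=\ker\tau$ or
$\mathfrak{su}(M):=\mathfrak u(M)\cap\ker\tau$, and $\bb$ is the space of
real normal functionals on $\g$.

\begin{theorem}\label{smooth}
Every $C^\infty$ Poisson structure with linear part $\bb$ is linearizable
by a $C^\infty$ diffeomorphism.
\end{theorem}

We need four lemmas. Call a sequence $(x_j)$ in $\g$ {\bfi null} if it is
bounded and $\|x_j\|_2\to0$. For a bounded multilinear map $c:\g^p\to\g$ put
\[
\|c\|_{(\delta)}:=\sup\{\|c(x_1,\dots,x_p)\|\mid\|x_i\|\leq1,\
\|x_i\|_2\leq\delta\},\qquad\|c\|_e:=\lim_{\delta\to0}\|c\|_{(\delta)}.
\]
Write $c\equiv c'$ if $\|c-c'\|_e=0$. This means that $c-c'$ tends to zero
in norm when all its arguments run through null sequences. The maps
$c\equiv0$ form a closed subspace.

\begin{lemma}\label{null}
A weak$^\ast$-weak continuous linear map from $\g$ to a Banach space sends
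null sequences to sequences tending to zero in norm. Normal linear and
bilinear maps with values in $\g$ send null sequences to null sequences.
\end{lemma}

\pf A null sequence tends to zero uniformly on weakly compact subsets of
the predual (Akemann [1967]; see Takesaki [1979], Theorem III.5.7). The
adjoint of a weak$^\ast$-weak continuous map sends the dual unit ball to
such a subset, which proves the first claim. Composing with
$M\subset L^2(M,\tau)$ gives the second claim for linear maps. Let $c$ be
bilinear and normal, let $(x_j)$, $(y_j)$ be null, and let $\xi_j$ be unit
vectors in $L^2(M,\tau)$. By the linear case, the normal functionals
$\psi_j:=\operatorname{Re}\langle c(\cdot,y_j)\mid\xi_j\rangle$ tend weakly
to zero. Hence $\psi_j(x_j)\to0$, and so $\|c(x_j,y_j)\|_2\to0$. \eop

Let $\Pi:M\to\g$ be the orthogonal projection for
$\operatorname{Re}\tau(y^\ast x)$. It is normal, has norm at most $2$, and
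commutes with $\ad_y$ for $y\in\g$. We define normal parts of $\g$-valued
cochains by composing with $\Pi$ and using \eqref{normalpart}, that is,
$T^\nu(x):=\lim_\alpha T(\Pi(e_\alpha x))$ in each variable, the limit being
weak$^\ast$. Then \eqref{dnu} remains true, and $\|c^\nu\|_e\leq4\|c\|_e$
for bilinear $c$.

\begin{lemma}\label{casimir}
There are a constant $C_2$ and a linear map $H$ from the bounded operators
on $\g$ to $\g$ such that, for all $a,y\in\g$ and all $\delta>0$,
\[
H([\ad_y,T])=[y,H(T)],\qquad H(x\mapsto[x,a])=a,\qquad
\|H(T)\|\leq C_2\|T\|_{(\delta)}.
\]
Consequently the operator $h$ of Lemma \ref{homotopy} satisfies $dh+hd=1$
and $\|hc\|_e\leq C_2\|c\|_e$ on bounded $\g$-valued cochains.
\end{lemma}

\pf Let $\mu$ be as in Theorem \ref{liouville}. Let $m$ be a weak$^\ast$
cluster point of the Ces\`aro averages of its convolution powers. It is a
mean on the unitary group, invariant under inversion. For a normal complex
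linear $S:M\to M$ define the weak$^\ast$ integral
$\E(S):=\int S(u)u^\ast\,dm(u)$. By Akemann's theorem, $S$ is
$\|\cdot\|_2$-continuous on bounded sets. The map
$x\mapsto\int S(xu)u^\ast\,dm(u)$ inherits its modulus of continuity and
satisfies the integral equation in Theorem \ref{liouville}. Hence
\begin{equation}\label{left}
\E(S(y\,\cdot))=\E(S)y.
\end{equation}
Apply this to $x\mapsto S(x^\ast)^\ast$, take adjoints, and replace $u$ by
$u^\ast$. The result is $\int u^\ast S(uy)\,dm=y\int u^\ast S(u)\,dm$.
Replacing $S$ by $aS$ for arbitrary $a\in M$ and taking traces, we find
\begin{equation}\label{right}
\E(S(\cdot\,y))=\E(S(\cdot)y).
\end{equation}
Together with $\E(yS)=y\E(S)$, identities \eqref{left} and \eqref{right}
give $\E([\ad_y,S])=[y,\E(S)]$. By \eqref{left}, $\int uau^\ast\,dm$ is
central, so $\E(x\mapsto[x,a])=\tau(a)1-a$. Since $M$ has no minimal
projections, \eqref{left} also yields
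\[
\|\E(S)\|=\sup_p\|\E(S)p\|\leq\sup_p\|S(p\,\cdot)\|\leq\|S\|_{(\delta)},
\]
where $p$ ranges over the projections with $\tau(p)\leq\delta^2$.

For $T:\g\to\g$, let $\widetilde T$ be the normal part of the complex
linear part of $T\Pi:M\to M$. This operation commutes with the action of
$\g$, and $\|\widetilde T\|_{(\delta)}\leq2\|T\|_{(\delta)}$. Put
$H(T):=-\Pi\E(\widetilde T)$ for $\mathfrak{sl}(M)$ and
$H(T):=-2\Pi\E(\widetilde T)$ for $\mathfrak{su}(M)$. \eop

Fix a Poisson structure as in Theorem \ref{smooth}. All objects below are
smooth on a ball about $0$, which we shrink finitely many times. We write
$\dd$ for the exterior derivative. As in finite dimensions,
\begin{equation}\label{koszul}
[\xi,\zeta]:=L_{\sharp\xi}\zeta-\iota_{\sharp\zeta}\dd\xi
\end{equation}
is a Lie bracket on one-forms, and
$\sharp[\xi,\zeta]=[\sharp\xi,\sharp\zeta]$.

A {\bfi frame} is a smooth map $\alpha$ into the normal operators on $\g$
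with $\alpha(0)=1$. It defines one-forms $\alpha_x(b):=\alpha(b)x$ and
vector fields $X_x:=\sharp\alpha_x$. Write $\nabla_x$ for the derivative
along $X_x$. For fixed $b,v\in\bb$, the maps $x\mapsto X_x(b)$ and
$x\mapsto DX_x(b)v$ are weak$^\ast$-weak continuous, because $\sharp$ and
its derivatives are skew symmetric with values in $\bb$. So Lemma
\ref{null} applies to them.

The {\bfi structure function} $c$ of the frame is defined by
$[\alpha_x,\alpha_y]=\alpha\,c(x,y)$. The Jacobi identity for
\eqref{koszul} reads
\begin{equation}\label{jacobi}
\sum_{\rm cyc}\Big(c(x,c(y,w))+(\nabla_xc)(y,w)\Big)=0.
\end{equation}
If $g$ is also a frame, the Leibniz rule shows that the structure function
$c'$ of $\alpha g^{-1}$ is given by
\begin{equation}\label{gauge}
c'(gx,gy)=g\,c(x,y)-(\nabla_xg)y+(\nabla_yg)x.
\end{equation}
For $\alpha=1$ we have $c(x,y)=D\{x,y\}$. Hence every structure function is
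normal at each point, and at $0$ it equals the bracket $c_0$ of $\g$.

\begin{lemma}\label{frame}
There is a frame with $[\alpha_x,\alpha_y]=\alpha_{[x,y]}$ for all
$x,y\in\g$.
\end{lemma}

\pf \emph{Step 1: a frame with $c\equiv c_0$ at each point.} Start from
$\alpha=1$. By the implicit function theorem in the Banach space of normal
operators on $\g$, the equation
\[
\eta=(hQ)^\nu,\qquad
Q(x,y):=(1+\eta)(c-c_0)(x,y)-[\eta x,\eta y],
\]
has a solution $\eta(b)$, smooth in $b$, with $\eta(0)=0$. Put $g:=1+\eta$
and $\rho(x,y):=[gx,gy]-g\,c(x,y)$, so that $\rho=d\eta-Q$. Take normal
parts in $Q=dhQ+hdQ$. Since $Q$ is normal, this gives
$\rho=(hd\rho)^\nu$, and so $\|\rho\|_e\leq4C_2\|d\rho\|_e$.

On the other hand, the Jacobi identity in $\g$ and \eqref{jacobi} give
\[
\sum_{\rm cyc}\Big([gx,\rho(y,w)]+\rho(x,c(y,w))\Big)
=g\sum_{\rm cyc}(\nabla_xc)(y,w)\equiv0.
\]
The left side becomes $d\rho$ if $g$ and $c$ are replaced by $1$ and $c_0$.
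By Lemma \ref{null},
\[
\|d\rho\|_e\leq\big(6\|\eta\|+3\|c-c_0\|\big)\|\rho\|_e.
\]
Near $0$ the two inequalities force $\rho\equiv0$. By \eqref{gauge} and
Lemma \ref{null}, the structure function of the frame $g^{-1}$ is
$\equiv c_0$.

\medskip\noindent\emph{Step 2: an exact solution.} Let now $\alpha$ be a
frame with $c\equiv c_0$ at each point. Then $\nabla_xc\equiv0$ for each
fixed $x$. Put $T_x:=c(x,\cdot)$ and $\theta:=hc$, so that
$\theta x=-H(T_x)$. We have $hc_0=1$, so $\theta(0)=1$ and $\theta\equiv1$.
In particular $\theta-1$ is $\|\cdot\|_2$-to-norm continuous on bounded
sets, hence normal. So $\theta$ is a frame.

In \eqref{jacobi} fix $x$ and let $y$ and $w$ run through null sequences.
Lemma \ref{null} gives $dT_x\equiv0$. From $T_x=dhT_x+hdT_x$ we conclude
that $T_x\equiv\ad_{\theta x}$. This holds at every point, so it may be
differentiated.

Next fix $x$ and $y$ in \eqref{jacobi} and let only $w$ be null. We get
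\[
[T_x,T_y]-T_{c(x,y)}+\nabla_xT_y-\nabla_yT_x\equiv0.
\]
Thus $\ad_a\equiv0$, where
\[
a:=[\theta x,\theta y]-\theta\,c(x,y)+(\nabla_x\theta)y-(\nabla_y\theta)x.
\]
Lemma \ref{casimir} gives $a=-H(\ad_a)=0$. By \eqref{gauge}, the frame
$\alpha\theta^{-1}$ has structure function $c_0$. \eop

Fix a frame as in Lemma \ref{frame}. Then $x\mapsto X_x$ is a Lie algebra
homomorphism, so $\g$ acts on covariant tensor fields by Lie derivatives.
By \eqref{koszul},
\begin{equation}\label{lie}
L_{X_x}\alpha_y=\alpha_{[x,y]}+\iota_{X_y}\dd\alpha_x.
\end{equation}
A $p$-cochain with values in $r$-tensor fields will mean a smooth map into
the bounded multilinear forms on $\g^p\times\bb^r$ that are alternating on
$\g^p$.

\begin{lemma}\label{tensors}
Let $r\geq1$. On a small ball, every invariant covariant $r$-tensor field
is zero, and every $1$-cocycle with values in covariant $r$-tensor fields
is a coboundary.
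\end{lemma}

\pf Use $\alpha$ in the first argument to identify $r$-tensor fields with
$\g$-valued $(r-1)$-tensor fields $t$. By \eqref{lie} the action becomes
\[
x\cdot t=[x,t]+\Lambda_xt+\kappa_xt,\qquad
\kappa_xy:=\alpha^{-1}\iota_{X_y}\dd\alpha_x,
\]
where $\Lambda_x$ is the Lie derivative of $\g$-valued tensors along $X_x$.

Apply $H$ pointwise. It commutes with $\Lambda_y$, since it is a constant
linear map on the values. The value of $\Lambda_xt$ at a point $b$ on given
vectors $v_i$ is a bounded linear function of $X_x(b)$ and the
$DX_x(b)v_i$. As a function of $x$ it is therefore $\equiv0$, so it is
annihilated by $H$. Lemma \ref{homotopy} applies to the bilinear map
$[x,t]+\Lambda_xt$, with $\Delta=1$.

The remaining term $\kappa$ does not differentiate $t$ and vanishes at
$b=0$. So for the full differential we have $dh+hd=1+K$, where in each
degree $K$ is a smooth field of bounded operators with $K(0)=0$. On a small
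ball $1+K$ is invertible in degrees $0$, $1$, $2$, and it commutes with
$d$. An invariant $t$ satisfies $(1+K)t=0$, so $t=0$. A $1$-cocycle
$\gamma$ equals $d(1+K)^{-1}h\gamma$. \eop

\noindent\textbf{Proof of Theorem \ref{smooth}.} Applying $\dd$ to
\eqref{lie} shows that $x\mapsto\dd\alpha_x$ is a $1$-cocycle. By Lemma
\ref{tensors} there is a $2$-tensor field $B$ with
$\dd\alpha_x=L_{X_x}B$ for all $x$. After antisymmetrizing, $B$ is a
two-form. The form $\dd B$ is invariant, so $\dd B=0$ by the same lemma.

The one-forms $\beta_x:=\alpha_x-\iota_{X_x}B$ are therefore closed. They
are normal in $x$, so they are the components of a closed $\bb$-valued
one-form. By the Poincar\'e lemma there is a smooth map $J$ into $\bb$ with
$J(0)=0$ and $\dd(x\circ J)=\beta_x$. Clearly $DJ(0)=\id$. By \eqref{lie},
\[
L_{X_x}\beta_y=\alpha_{[x,y]}+\iota_{X_y}\dd\alpha_x
-\iota_{X_{[x,y]}}B-\iota_{X_y}L_{X_x}B=\beta_{[x,y]}.
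\]
The functions $X_x(y\circ J)$ and $[x,y]\circ J$ thus have the same
differential and vanish at $0$. So they are equal.

We finish with a gauge transformation and Moser's method, as in Alekseev
[1997]. Put $B^\flat v:=\iota_vB$ and
$\sharp^t:=\sharp(1-tB^\flat\sharp)^{-1}$ for $0\leq t\leq1$. This is
defined near $0$, since $\sharp_0=0$. The corresponding skew symmetric
tensors $\varpi^t$ are Poisson (\v{S}evera and Weinstein [2001]). Indeed,
the Jacobi identity means that the graph of $\sharp$ is closed under the
bracket $[(X,\xi),(Y,\zeta)]=([X,Y],L_X\zeta-\iota_Y\dd\xi)$. As $B$ is
closed, the map $(X,\xi)\mapsto(X,\xi-t\iota_XB)$ preserves this bracket,
and it carries the graph of $\sharp$ to that of $\sharp^t$.

Since $\sharp^1\beta_x=X_x$, the map $J$ satisfies \eqref{lin} for
$\varpi^1$. Write $B=\dd\lambda$ with $\lambda(0)=0$ and put
$Y_t:=\sharp^t\lambda$. Then
\[
\frac{\partial}{\partial t}\varpi^t(\xi,\zeta)
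=-B(\sharp^t\xi,\sharp^t\zeta),\qquad
(L_{Y_t}\varpi^t)(\xi,\zeta)=\dd\lambda(\sharp^t\xi,\sharp^t\zeta),
\]
the second identity being valid for any Poisson tensor and any one-form
$\lambda$. The vector field $Y_t$ vanishes to second order at $0$. So its
flow $F_t$ exists near $0$ up to $t=1$, fixes $0$, and has $DF_t(0)=\id$.
The two identities give $F_t^\ast\varpi^t=\varpi$. Therefore
$\Phi:=J\circ F_1$ linearizes $\varpi$. \eop

\section*{References}

\begin{description}

\item Akemann, C.A. [1967] The dual space of an operator algebra,
\textit{Trans. Amer. Math. Soc.}, \textbf{126}, 286--302.

\item Alekseev, A. [1997] On Poisson actions of compact Lie groups on
symplectic manifolds, \textit{J. Diff. Geom.}, \textbf{45}, 241--256.

\item Belti\c{t}\u{a}, D. and Ratiu, T.S. [2005] Symplectic leaves in real
Banach Lie-Poisson spaces, \textit{Geom. Funct. Anal.}, \textbf{15},
753--779.

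\item Christensen, E., Effros, E.G., and Sinclair, A. [1987] Completely
bounded multilinear maps and $C^\ast$-algebraic cohomology,
\textit{Invent. Math.}, \textbf{90}, 279--296.

\item Conn, J.F. [1984] Normal forms for analytic Poisson structures,
\textit{Ann. of Math.}, \textbf{119}, 577--601.

\item Conn, J.F. [1985] Normal forms for smooth Poisson structures,
\textit{Ann. of Math.}, \textbf{121}, 565--593.

\item Connes, A. [1976] Classification of injective factors,
\textit{Ann. of Math.}, \textbf{104}, 73--115.

\item Crainic, M. and Fernandes, R.L. [2011] A geometric approach to Conn's
linearization theorem, \textit{Ann. of Math.}, \textbf{173}, 1121--1139.

\item Dufour, J.-P. and Zung, N.T. [2005] \textit{Poisson Structures and
Their Normal Forms}, Birkh\"auser.

\item Elliott, G.A. and Woods, E.J. [1976] The equivalence of various
definitions for a properly infinite von Neumann algebra to be approximately
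finite dimensional, \textit{Proc. Amer. Math. Soc.}, \textbf{60}, 175--178.

\item Fernandes, R.L. and Monnier, P. [2004] Linearization of Poisson
brackets, \textit{Lett. Math. Phys.}, \textbf{69}, 89--114.

\item Haagerup, U. [1983] All nuclear $C^\ast$-algebras are amenable,
\textit{Invent. Math.}, \textbf{74}, 305--319.

\item Haagerup, U. [1987] Connes' bicentralizer problem and uniqueness of
the injective factor of type $\mathrm{III}_1$, \textit{Acta Math.},
\textbf{158}, 95--148.

\item Haagerup, U. and St{\o}rmer, E. [1990] Equivalence of normal states
on von Neumann algebras and the flow of weights, \textit{Adv. Math.},
\textbf{83}, 180--262.

\item Houdayer, C. and Marrakchi, A. [2026] The classification of flows on
$\mathrm{II}_1$ factors and Connes' bicentralizer problem, preprint,
arXiv:2609.11462.

\item Johnson, B.E., Kadison, R.V., and Ringrose, J.R. [1972] Cohomology of
operator algebras III, \textit{Bull. Soc. Math. France}, \textbf{100},
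73--96.

\item Johnson, B.E. and Parrott, S.K. [1972] Operators commuting with a von
Neumann algebra modulo the set of compact operators,
\textit{J. Funct. Anal.}, \textbf{11}, 39--61.

\item Loday, J.-L. and Quillen, D. [1984] Cyclic homology and the Lie
algebra homology of matrices, \textit{Comment. Math. Helv.}, \textbf{59},
565--591.

\item M\u{a}rcu\c{t}, I. and Zeiser, F. [2022] The Poisson linearization
problem for $\mathfrak{sl}_2(\C)$, Parts I and II; Part I is
arXiv:2212.07512.

\item Odzijewicz, A. and Ratiu, T.S. [2003] Banach Lie-Poisson spaces and
reduction, \textit{Comm. Math. Phys.}, \textbf{243}, 1--54.

\item Odzijewicz, A. and Ratiu, T.S. [2004] Extensions of Banach
Lie-Poisson spaces, \textit{J. Funct. Anal.}, \textbf{217}, 103--125;
arXiv:math/0310312.

\item OpenAI [2026a] Vanishing of higher bounded Hochschild cohomology,
preprint, September 23, 2026, \texttt{github.com/openai/math}.

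\item OpenAI [2026b] Expected amenable subalgebras preserving core
commutants, preprint, September 23, 2026, \texttt{github.com/openai/math}.

\item Popa, S. [1981] On a problem of R.V. Kadison on maximal abelian
$\ast$-subalgebras in factors, \textit{Invent. Math.}, \textbf{65},
269--281.

\item Popa, S. [1985] Hyperfinite subalgebras normalized by a given
automorphism and related problems, in \textit{Lecture Notes in
Mathematics}, \textbf{1132}, 421--433, Springer-Verlag.

\item Popa, S. [1987] The commutant modulo the set of compact operators of
a von Neumann algebra, \textit{J. Funct. Anal.}, \textbf{71}, 393--408.

\item Sakai, S. [1971] \textit{$C^\ast$-Algebras and $W^\ast$-Algebras},
Springer-Verlag.

\item \v{S}evera, P. and Weinstein, A. [2001] Poisson geometry with a
3-form background, \textit{Progr. Theoret. Phys. Suppl.}, \textbf{144},
145--154.

\item Takesaki, M. [1979] \textit{Theory of Operator Algebras I},
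Springer-Verlag.

\item Tsygan, B.L. [1983] The homology of matrix Lie algebras over rings
and the Hochschild homology, \textit{Russian Math. Surveys},
\textbf{38}(2), 198--199.

\item Weinstein, A. [1983] The local structure of Poisson manifolds,
\textit{J. Diff. Geom.}, \textbf{18}, 523--557.

\item Weinstein, A. [1987] Poisson geometry of the principal series and
nonlinearizable structures, \textit{J. Diff. Geom.}, \textbf{25}, 55--73.

\end{description}

\end{document}
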